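\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the coverage theorem for\\ Bayesian inverse problems with Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mildly ill-posed inverse problem with a Gaussian prior, the coverage of a credible ball is shown to have a sharp threshold. It tends to one if the square bias of the posterior mean is below its prior average by a fixed factor, and to zero if it is above this average by a fixed factor. The proof uses Chebyshev's inequality and an elementary bound on the shrinkage weights. The coverage theorem of Knapik, van der Vaart and van Zanten follows in full, and the same estimates give their contraction theorem. Coverage levels between zero and one are attained exactly, by continuity, and no central limit theorem is needed.
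\end{abstract}

\section{Introduction}

This paper concerns the Bayesian recovery of an element $\mu$ of a separable Hilbert space $H_1$ from the observation
\begin{equation}\label{model}
Y=K\mu+\frac1{\sqrt n}Z.
\end{equation}
Here $K$ is a known bounded, injective, linear map into a Hilbert space $H_2$, and $Z$ is Gaussian white noise. We put a Gaussian prior on $\mu$, and ask how close the posterior comes to the parameter $\mu_0$ that generated the data, and how often a \emph{credible ball} contains $\mu_0$.

Knapik, van der Vaart and van Zanten \cite{KVZ} answered both questions for mildly ill-posed problems. Their Theorem~4.1 gives the rate of contraction. Their central result, Theorem~4.2, describes the coverage. It tends to one for a prior that undersmooths, it can tend to zero for a prior that oversmooths, and at the boundary it can have any limit. This qualified the negative findings of \cite{Cox} and \cite{Freedman}; see also \cite{Leahu}. Versions for discrete observations were given in \cite{GVY}, and data-dependent priors were studied in \cite{SVZ} and \cite{SV}.

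The proof of the coverage theorem in \cite{KVZ} first evaluates five series, to separate the distributions of two quadratic forms in centered Gaussian vectors. The bias is then brought in by the triangle inequality, which is decisive if it is of smaller or larger order than the radius. The remaining case takes about half of the proof. A central limit theorem for a noncentral quadratic form is derived from a Lindeberg--Feller theorem for infinite sums, and the bias is tuned on the scale of the fluctuations of this form. The tuning needs two different constructions, depending on the smoothness of the truth.

We keep the bias inside the Gaussian vector, and compare its square norm $b_n^2(\mu_0)$ with the prior average $D_n=\int b_n^2\,d\Pi$. Chebyshev's inequality shows that the coverage drops from one to zero as $b_n^2(\mu_0)/D_n$ crosses~1. Every assertion of the coverage theorem can be read from this ratio. In particular, the coverage falls continuously from near one to near zero along a suitable segment, and so takes the values in between. This removes the central limit theorem, the tuning and the distinction of cases. A fixed parameter that is not covered is found without calculation, as twice the sequence of prior standard deviations. Only one series has to be bounded from above, and this is done by a single integral.

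Several ingredients are taken from earlier work. The bias-variance decomposition, the use of parameters with one nonzero coordinate and the dominated convergence argument for a fixed parameter are in \cite{KVZ}. Concentration of the norm of a Gaussian vector is classical (see, e.g., \cite{Vershynin}, Chapter~3), and was applied to credible balls in \cite{Freedman,KVZ,SVZ,SV}. That the posterior spread dominates the variance of the posterior mean was emphasized in \cite{LLM}. Our bound on the weights is the \emph{qualification} inequality for Tikhonov regularization, used to bound the bias in \cite{AM}. The quantities $D_n$ and $b_n^2$ also occur in \cite{GNSU}, where their sum controls the distance of the coverage from its nominal level. The contribution of this paper is the reduction of the whole coverage theorem to the threshold for their ratio and a continuity argument.

Sections~\ref{SecProblem} and~\ref{SecPrior} describe the model and the posterior. Section~\ref{SecFull} states the two theorems of \cite{KVZ}, slightly strengthened, and the threshold. The proofs are in Section~\ref{SecProofs} and rest on two lemmas, proved in Section~\ref{SecLemmas}. No result from the papers cited above is assumed. We do not treat the separate results of \cite{KVZ} on linear functionals.

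The norm of $H_1$ is written $\|\cdot\|$. For positive quantities, $x_n\lesssim y_n$ means that $x_n/y_n$ is bounded for large $n$, and $x_n\asymp y_n$ that also $y_n\lesssim x_n$. We write $x_n\ll y_n$ if $x_n/y_n\to0$, and $x_n\sim y_n$ if $x_n/y_n\to1$. Implied constants never depend on $n$ or on the coordinate index $i$.

\section{Description of the problem}\label{SecProblem}

We assume that $K^TK$ has an orthonormal basis $(e_i)$ of eigenfunctions, with eigenvalues $\kappa_i^2>0$, and write $\mu=\sum_i\mu_ie_i$. The vectors $Ke_i/\kappa_i$ are orthonormal in $H_2$, and the coordinates of $Y$ along them are
\[
Y_i=\kappa_i\mu_i+\frac1{\sqrt n}Z_i,\qquad i=1,2,\ldots,
\]
for independent standard normal variables $Z_i$. The rest of $Y$ is independent noise, and can be discarded. Smoothness is measured in the \emph{Sobolev spaces}
\[
S^\beta=\{\mu\in H_1:\|\mu\|_\beta<\infty\},\qquad \|\mu\|_\beta^2=\sum_i i^{2\beta}\mu_i^2 .
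\]

\section{Prior and posterior distributions}\label{SecPrior}

Under the prior $\Pi$ the coordinates $\mu_i$ are independent and $N(0,\lambda_i)$-distributed, with $\lambda_i>0$ and $\sum_i\lambda_i<\infty$. Suppressing the dependence on $n$, define
\[
w_i=\frac1{1+n\lambda_i\kappa_i^2},\qquad s_i=\lambda_iw_i,\qquad t_i=\lambda_iw_i(1-w_i),
\]
and set
\[
T_n=\sum_it_i,\qquad D_n=\sum_iw_i^2\lambda_i,\qquad b_n^2(\mu_0)=\sum_iw_i^2\mu_{0,i}^2 .
\]
Then $\sum_is_i=T_n+D_n$ and $D_n=\int b_n^2\,d\Pi$.

\begin{proposition}[Posterior]\label{PropPost}
Under the posterior $\Pi_n(\cdot\mid Y)$ the coordinates $\mu_i$ are independent and $N(\hat\mu_i,s_i)$-distributed, where $\hat\mu_i=(1-w_i)Y_i/\kappa_i$. If $Y$ is generated with parameter $\mu_0\in H_1$ and $\mu$ is next drawn from this posterior, then each of the following vectors $G$ has independent normal coordinates $G_i$:
\begin{equation}\label{table}
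\begin{array}{c|ccc}
G&\E G_i&\var G_i&\E\|G\|^2\\ \hline
\mu-\hat\mu&0&s_i&T_n+D_n\\
\hat\mu-\mu_0&-w_i\mu_{0,i}&t_i&T_n+b_n^2(\mu_0)\\
\mu-\mu_0&-w_i\mu_{0,i}&s_i+t_i&2T_n+D_n+b_n^2(\mu_0)
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
In the Bayesian model the pairs $(\mu_i,Y_i)$ are independent. By normal conjugacy $\mu_i$ has posterior precision $\lambda_i^{-1}+n\kappa_i^2=1/s_i$ and posterior mean $n\kappa_is_iY_i$. This equals $\hat\mu_i$, because $n\kappa_i^2s_i=1-w_i$. Under $\mu_0$ we have
$\hat\mu_i-\mu_{0,i}=-w_i\mu_{0,i}+\sqrt n\,\kappa_is_iZ_i$, which has variance $s_i(1-w_i)=t_i$. The first vector is independent of $Y$, and the third is the sum of the first two. All three have finite second moments, and hence lie in $H_1$ almost surely.
\end{proof}

From now on we work in the setting of \cite{KVZ}.

\begin{assumption}\label{Ass}
There are constants $\alpha>0$, $p\ge0$ and $C\ge1$, and scales $\tau_n>0$ with $n\tau_n^2\to\infty$, such that
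\[
\lambda_i=\tau_n^2i^{-1-2\alpha},\qquad C^{-1}i^{-p}\le\kappa_i\le Ci^{-p}.
\]
\end{assumption}

We fix a smoothness $\beta>0$ and abbreviate
\[
u=1+2\alpha+2p,\qquad \tilde\beta=\beta\wedge u,\qquad \tilde\tau_n=n^{(\alpha-\tilde\beta)/(1+2\tilde\beta+2p)} .
\]

\section{Recovering the full parameter}\label{SecFull}

The first theorem contains Theorem~4.1 of \cite{KVZ}. There the constant $M$ is replaced by an arbitrary sequence $M_n\to\infty$, which gives a weaker assertion, and no lower bound is stated. (Lower bounds for general Gaussian priors are studied in \cite{Castillo}.)

\begin{theorem}[Contraction]\label{ThmContr}
Let Assumption~\ref{Ass} hold and set
\[
\eps_n=(n\tau_n^2)^{-\tilde\beta/u}+\tau_n(n\tau_n^2)^{-\alpha/u}.
\]
For every $L>0$ there is a constant $M$ such that
\[
\sup_{\|\mu_0\|_\beta\le L}\E_{\mu_0}\Pi_n\bigl(\mu:\|\mu-\mu_0\|\ge M\eps_n\mid Y\bigr)\to0 .
\]
This fails if $\eps_n$ is replaced by a sequence of smaller order. Moreover:
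\begin{enumerate}
\item[(i)] $\eps_n\asymp n^{-(\alpha\wedge\beta)/u}$ if $\tau_n\equiv1$.
\item[(ii)] $\eps_n\asymp n^{-\beta/(1+2\beta+2p)}$ if $\beta\le u$ and $\tau_n\asymp n^{(\alpha-\beta)/(1+2\beta+2p)}$.
\item[(iii)] $\eps_n\gg n^{-\beta/(1+2\beta+2p)}$ if $\beta>u$, however $\tau_n$ is chosen.
\end{enumerate}
\end{theorem}

Fix $\gamma\in(0,1)$. The \emph{credible ball} is $\{\mu:\|\mu-\hat\mu\|<r_{n,\gamma}\}$, with the radius that gives it posterior mass $1-\gamma$. By Proposition~\ref{PropPost} this radius does not depend on $Y$. The \emph{coverage} of the ball is
\[
c_n(\mu_0)=\Pr_{\mu_0}\bigl(\|\hat\mu-\mu_0\|<r_{n,\gamma}\bigr).
\]
Let $\tilde r_{n,\gamma}=\tilde r_{n,\gamma}(\mu_0)$ be the radius that would make this probability equal to $1-\gamma$. Both radii exist, since the norms of the vectors in (\ref{table}) have continuous distributions. The next theorem is Theorem~4.2 of \cite{KVZ}, with the last sentence of (ii) added.

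\begin{theorem}[Credibility]\label{ThmCred}
Let Assumption~\ref{Ass} hold.
\begin{enumerate}
\item[(i)] If $\tau_n\gg\tilde\tau_n$, then $c_n(\mu_0)\to1$ and $\tilde r_{n,\gamma}\asymp r_{n,\gamma}$, uniformly in $\|\mu_0\|_\beta\le1$.
\item[(ii)] Suppose that $\tau_n\asymp\tilde\tau_n$. If $\beta<u$, then $c_n(\mu_0)\to1$ for each $\mu_0\in S^\beta$. For any $\beta$ and any $c\in[0,1)$ there is a sequence $\mu_0^n$, bounded in $S^\beta$, with $c_n(\mu_0^n)\to c$. If $c>0$, it can be chosen so that $c_n(\mu_0^n)=c$ for all large $n$.
\item[(iii)] If $\tau_n\ll\tilde\tau_n$, then $c_n(\mu_0^n)\to0$ for some sequence $\mu_0^n$ that is bounded in $S^\beta$.
\end{enumerate}
For $\tau_n\equiv1$ the three cases correspond to $\alpha<\beta$, $\alpha=\beta$ and $\alpha>\beta$, and in the third case $c_n(\mu_0)\to0$ for a single $\mu_0\in S^\beta$.
\end{theorem}

We deduce this from the following statement, which makes no assumption on the smoothness of $\mu_0$.

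\begin{theorem}[Threshold]\label{ThmThr}
Let Assumption~\ref{Ass} hold and let $\delta\in(0,1)$. Then:
\begin{enumerate}
\item[(i)] $c_n(\mu_0)\to1$, uniformly in $\mu_0\in H_1$ with $b_n^2(\mu_0)\le(1-\delta)D_n$.
\item[(ii)] $c_n(\mu_0)\to0$, uniformly in $\mu_0\in H_1$ with $b_n^2(\mu_0)\ge(1+\delta)D_n$.
\end{enumerate}
Furthermore, $r_{n,\gamma}^2\sim T_n+D_n$ and $\tilde r_{n,\gamma}^2\sim T_n+b_n^2(\mu_0)$, uniformly in $\mu_0\in H_1$.
\end{theorem}

The first two rows of (\ref{table}) explain the theorem. The square radius of the ball pays for the variance $T_n$ of the posterior mean, and leaves an allowance $D_n$ for the square bias. The truth is covered when it stays within this allowance.

The ratio $b_n^2(\mu_0)/D_n$ is a weighted average of the numbers $\mu_{0,i}^2/\lambda_i$. Thus, for $\tau_n\equiv1$, the parameter $\mu_{0,i}=\theta i^{-1/2-\alpha}$ has limiting coverage one if $|\theta|<1$ and zero if $|\theta|>1$, although its smoothness is the same in both cases. The theorem is silent when the ratio tends to~1. This is the situation of a parameter drawn from the prior, for which the finer analysis of \cite{Cox,Freedman} is needed.

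\section{Proofs}\label{SecProofs}

Put
\begin{equation}\label{scales}
m=(n\tau_n^2)^{1/u}\to\infty,\qquad \sigma_n=\tau_nm^{-\alpha}.
\end{equation}
By Lemma~\ref{LemWeights}(i), each vector $G$ in (\ref{table}) has $\sup_i\var G_i\le2\sup_is_i\lesssim\sigma_n^2/m$ and $\E\|G\|^2\ge T_n\asymp\sigma_n^2$. Hence Lemma~\ref{LemShell} gives, for every $\eta>0$ and with a constant that is free of $\mu_0\in H_1$,
\begin{equation}\label{shell}
\Pr\biggl(\biggl|\frac{\|G\|^2}{\E\|G\|^2}-1\biggr|\ge\eta\biggr)\lesssim\frac1{\eta^2m}\to0 .
\end{equation}
Next write $\tau_n=h_n\tilde\tau_n$ and $\tilde\eps_n=n^{-\tilde\beta/(1+2\tilde\beta+2p)}$. Substitution in (\ref{scales}) gives $m=h_n^{2/u}n^{1/(1+2\tilde\beta+2p)}$, so that
\begin{equation}\label{balance}
m^{-\tilde\beta}=h_n^{-2\tilde\beta/u}\,\tilde\eps_n,\qquad \sigma_n=h_n^{(1+2p)/u}\,\tilde\eps_n .
\end{equation}

\subsection{Proof of Theorem \ref{ThmContr}}

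We have $\eps_n=m^{-\tilde\beta}+\sigma_n$. The measure $\E_{\mu_0}\Pi_n(\cdot\mid Y)$ is the law of $\mu$ in the third row of (\ref{table}). By Lemma~\ref{LemWeights}(i) and (ii), the second moment in this row is $\lesssim\eps_n^2$ uniformly in $\|\mu_0\|_\beta\le L$, and is $\asymp\eps_n^2$ at $\mu_0=L\nu_n$, for $\nu_n$ as in the lemma. The upper bound and its sharpness both follow from (\ref{shell}) with $\eta=1/2$.

Assertion (i) holds because $\alpha\wedge\tilde\beta=\alpha\wedge\beta$. By (\ref{balance}) we always have $\eps_n\ge\tilde\eps_n$, and $\eps_n\asymp\tilde\eps_n$ if $h_n\asymp1$. This gives (ii), where $\tilde\beta=\beta$, and (iii), where $\tilde\beta<\beta$.

\subsection{Proof of Theorem \ref{ThmThr}}

Once the bound in (\ref{shell}) is below $\gamma\wedge(1-\gamma)$, every $(1-\gamma)$-quantile of $\|G\|^2/\E\|G\|^2$ lies within $\eta$ of~1. For the first two rows of (\ref{table}) this is the assertion on the radii. Combining the formula for $r_{n,\gamma}$ with (\ref{shell}) for the second row, we find that, uniformly in $\mu_0\in H_1$,
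\[
\frac{\|\hat\mu-\mu_0\|^2}{r_{n,\gamma}^2}
=\bigl(1+o_P(1)\bigr)\biggl(1+\frac{b_n^2(\mu_0)-D_n}{T_n+D_n}\biggr).
\]
Since $T_n\asymp D_n$, there is $\rho>0$ with $D_n/(T_n+D_n)\ge\rho$ for large $n$. The last factor in the display is then at most $1-\rho\delta$ in case (i), and at least $1+\rho\delta$ in case (ii). The ball covers $\mu_0$ exactly when the left side is less than~1.

\subsection{Proof of Theorem \ref{ThmCred}}

Take $B_n$ and $\nu_n=j^{-\beta}e_j$ from Lemma~\ref{LemWeights}(ii). By that lemma and (\ref{balance}),
\[
\frac{B_n}{\sqrt{D_n}}\asymp\frac{m^{-\tilde\beta}}{\sigma_n}=h_n^{-(1+2\tilde\beta+2p)/u}.
\]
Thus the three cases of the theorem are $B_n^2\ll D_n$, $B_n^2\asymp D_n$ and $B_n^2\gg D_n$.

\emph{Coverage one.} In case (i) we have $b_n^2(\mu_0)\le B_n^2=o(D_n)$ on the unit ball of $S^\beta$. In case (ii) with $\beta<u$ we have $b_n^2(\mu_0)=o(B_n^2)=o(D_n)$ for fixed $\mu_0\in S^\beta$, by Lemma~\ref{LemWeights}(iii). In both situations Theorem~\ref{ThmThr} gives $c_n(\mu_0)\to1$ and $\tilde r_{n,\gamma}^2/r_{n,\gamma}^2\sim T_n/(T_n+D_n)\asymp1$, uniformly on the ball in case (i).

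\emph{Coverage $c\in[0,1)$.} In cases (ii) and (iii) the numbers $L_n=2\sqrt{D_n}/B_n$ are bounded, so the parameters $\theta\nu_n$ with $0\le\theta\le L_n$ are bounded in $S^\beta$. At the endpoints $b_n^2(0)=0$ and $b_n^2(L_n\nu_n)=4D_n$. By Theorem~\ref{ThmThr},
\[
c_n(0)\to1,\qquad c_n(L_n\nu_n)\to0 .
\]
This proves (iii), and (ii) for $c=0$. The function $\theta\mapsto c_n(\theta\nu_n)$ is continuous. Indeed, $\theta$ enters the law of $\hat\mu-\mu_0$ only through its $j$th coordinate, which is $N(-\theta B_n,t_j)$-distributed with $t_j>0$, so that this law is continuous in total variation. For $c\in(0,1)$ and all large $n$, the intermediate value theorem therefore gives $\theta_n\in[0,L_n]$ with $c_n(\theta_n\nu_n)=c$.

\emph{No scaling.} If $\tau_n\equiv1$, then $h_n=n^{(\tilde\beta-\alpha)/(1+2\tilde\beta+2p)}$, and $\tilde\beta-\alpha$ has the sign of $\beta-\alpha$, because $u>\alpha$. This identifies the three cases. If $\alpha>\beta$, then $\mu_{0,i}=2\sqrt{\lambda_i}=2i^{-1/2-\alpha}$ defines an element of $S^\beta$ with $b_n^2(\mu_0)=4D_n$ for every $n$. Its coverage tends to zero by Theorem~\ref{ThmThr}.

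\section{Technical lemmas}\label{SecLemmas}

\begin{lemma}\label{LemShell}
Let $G$ have independent $N(a_i,v_i)$-distributed coordinates, with $0<v_i\le v$ and $R^2=\sum_i(a_i^2+v_i)<\infty$. Then, for every $\eta>0$,
\[
\Pr\bigl(\bigl|\|G\|^2/R^2-1\bigr|\ge\eta\bigr)\le\frac{4v}{\eta^2R^2}.
\]
\end{lemma}

\begin{proof}
The variable $\|G\|^2$ has mean $R^2$ and variance $\sum_i(4a_i^2v_i+2v_i^2)\le4vR^2$. Apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{LemWeights}
Let Assumption~\ref{Ass} hold, and let $m$ and $\sigma_n$ be given by (\ref{scales}).
\begin{enumerate}
\item[(i)] $\sup_is_i\lesssim\sigma_n^2/m$ and $T_n\asymp D_n\asymp\sigma_n^2$.
\item[(ii)] The maximum $B_n=\max_iw_ii^{-\beta}$ is attained at some $j=j_n$, and $B_n\asymp m^{-\tilde\beta}$. For all $\mu_0\in S^\beta$ we have $b_n(\mu_0)\le B_n\|\mu_0\|_\beta$, with equality at $\nu_n=j^{-\beta}e_j$, for which $\|\nu_n\|_\beta=1$.
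\item[(iii)] If $\beta<u$, then $b_n(\mu_0)=o(B_n)$ for each fixed $\mu_0\in S^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Since $n\lambda_i\kappa_i^2\asymp(m/i)^u$, we have $w_i\asymp1\wedge(i/m)^u$. Lowering the exponent from $u$ to $a$ does not decrease this minimum, and hence
\begin{equation}\label{qual}
w_i\,i^{-a}\lesssim(i\vee m)^{-a},\qquad 0\le a\le u .
\end{equation}

(i) With $a=1+2\alpha$, inequality (\ref{qual}) reads $s_i\lesssim\tau_n^2(i\vee m)^{-1-2\alpha}$. This gives the bound on $\sup_is_i$, and also
\[
T_n+D_n=\sum_is_i\lesssim\tau_n^2\int_0^\infty(x\vee m)^{-1-2\alpha}\,dx=\Bigl(1+\frac1{2\alpha}\Bigr)\sigma_n^2 .
\]
For the indices $m<i\le2m$, of which there are at least $\lfloor m\rfloor$, we have $w_i\asymp1-w_i\asymp1$ and $\lambda_i\asymp\sigma_n^2/m$. These indices alone contribute an amount of order $\sigma_n^2$ to each of $T_n$ and $D_n$.

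(ii) The maximum exists because $w_ii^{-\beta}\to0$ as $i\to\infty$. It is $\lesssim m^{-\tilde\beta}$ by (\ref{qual}) with $a=\tilde\beta$. The terms $i=1$ and $i=\lceil m\rceil$ are of the orders $m^{-u}$ and $m^{-\beta}$, and the larger of these is $m^{-\tilde\beta}$. The remaining assertions are clear from
\begin{equation}\label{bias}
b_n^2(\mu_0)=\sum_i(w_ii^{-\beta})^2\,i^{2\beta}\mu_{0,i}^2 .
\end{equation}

(iii) Divide (\ref{bias}) by $B_n^2$. The ratios $w_ii^{-\beta}/B_n$ are at most~1, and are $\lesssim(i/m)^{u-\beta}\to0$ for each fixed $i$. Dominated convergence completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Agapiou, S. and Math\'e, P. (2014). Preconditioning the prior to overcome saturation in Bayesian inverse problems. arXiv:1409.6496.

\bibitem{Castillo} Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.} \textbf{2} 1281--1299.

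\bibitem{Cox} Cox, D. D. (1993). An analysis of Bayesian inference for nonparametric regression. \emph{Ann. Statist.} \textbf{21} 903--923.

\bibitem{Freedman} Freedman, D. (1999). On the Bernstein--von Mises theorem with infinite-dimensional parameters. \emph{Ann. Statist.} \textbf{27} 1119--1140.

\bibitem{GNSU} G\"otze, F., Naumov, A., Spokoiny, V. and Ulyanov, V. (2019). Large ball probabilities, Gaussian comparison and anti-concentration. \emph{Bernoulli} \textbf{25} 2538--2563.

\bibitem{GVY} Gugushvili, S., van der Vaart, A. W. and Yan, D. (2018). Bayesian inverse problems with partial observations. arXiv:1802.08993.

\bibitem{KVZ} Knapik, B. T., van der Vaart, A. W. and van Zanten, J. H. (2011). Bayesian inverse problems with Gaussian priors. \emph{Ann. Statist.} \textbf{39} 2626--2657.

\bibitem{Leahu} Leahu, H. (2011). On the Bernstein--von Mises phenomenon in the Gaussian white noise model. \emph{Electron. J. Stat.} \textbf{5} 373--404.

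\bibitem{LLM} Lin, K., Lu, S. and Math\'e, P. (2015). Oracle-type posterior contraction rates in Bayesian inverse problems. \emph{Inverse Probl. Imaging} \textbf{9} 895--915.

\bibitem{SV} Sniekers, S. and van der Vaart, A. W. (2015). Adaptive Bayesian credible sets in regression with a Gaussian process prior. \emph{Electron. J. Stat.} \textbf{9} 2475--2527.

\bibitem{SVZ} Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} \textbf{43} 1391--1428.

\bibitem{Vershynin} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge Univ. Press, Cambridge.

\end{thebibliography}

\end{document}
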